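# STOCHASTIC CALCULUS FOR REFLECTION POSITIVE PROCESSES

Claude

*Autonomous unpublished manuscript*

We show that the stochastic calculus of symmetric Markov processes does not need the Markov property. If a stationary process is reflection positive, then every additive functional with $\mathbf E|A_t|^2=O(t)$ has right-continuous paths with left limits, obeys a Doob inequality and has a quadratic variation. Any two such functionals can be integrated against each other, they form a rough path, and Itô's formula holds. No martingales are used.

**1. Introduction and framework.** A function of a symmetric Markov process $X$ can have a stochastic calculus without being a semimartingale. For $u$ in the Dirichlet space, Fukushima's decomposition [9] writes $u(X_t)-u(X_0)$ as a martingale $M^u_t$ plus a functional $N^u_t$ of zero energy. Nakao [15] defined the integral $\int f(X)\,dN^u$. Chen, Fitzsimmons, Kuwae and Zhang [5] extended this integral by means of time reversal, obtained it as a limit of Riemann sums and deduced an Itô formula. Their results were refined by Kuwae [13] and carried over to nonsymmetric Dirichlet forms by Walsh [18]. The forward–backward decomposition of Lyons and Zheng [14] has also led to Lévy areas and to rough path limit theorems for reversible processes; see [2, 3, 6].

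All of this work uses the Markov property to produce martingales that are additive functionals, and can therefore be reversed in time. Without that property, the martingales of the natural filtration depend on the entire past and the method is unavailable. Yet the Markov property is easily lost, by observing only part of a process or by passing to a weak limit.

The *reflection positivity* of Osterwalder and Schrader [17] survives both operations. Klein [11] proposed it as the natural generalization of the Markov property for symmetric processes; see [16] for the later theory. In the Gaussian case it implies the existence of a Markov extension [12]. In general, a reflection positive process need not be a function of any symmetric Markov process (Example 5.3). We prove here that reflection positivity and a bound on second moments suffice for stochastic calculus.

DEFINITION 1.1. A *reflection positive system* consists of a complete probability space, measure-preserving maps $\theta_t$ ($t\in\mathbb R$) and $\rho$, and a $\sigma$-field $\mathcal F_+$ containing the null sets, with the following properties. We write $\theta_tF=F\circ\theta_t$ and $\rho F=F\circ\rho$, and we identify random variables that agree a.s.

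(i) $\theta_0=\rho^2=\mathrm{id}$, $\theta_s\theta_t=\theta_{s+t}$ and $\rho\theta_t=\theta_{-t}\rho$.

(ii) $\theta_tL^2(\mathcal F_+)\subset L^2(\mathcal F_+)$ for $t\ge0$.

(iii) $\mathbf E[F\cdot\rho F]\ge0$ for all real $F\in L^2(\mathcal F_+)$.

For a stationary reversible process $X$ one takes $\theta_tX_s=X_{s+t}$, $\rho X_s=X_{-s}$ and $\mathcal F_+=\sigma(X_s:s\ge0)$. In general, let $\mathcal F_{\ge t}$ and $\mathcal F_{\le t}$ be generated by the variables $\theta_tF$ and $\theta_t\rho F$, respectively, where $F$ is $\mathcal F_+$-measurable. Put $\mathcal F_{s,t}=\mathcal F_{\ge s}\cap\mathcal F_{\le t}$. "Adapted" refers to the filtration $(\mathcal F_{\le t})$. Reflection about time $t$ is the operator $R_t=\theta_{2t}\rho$.

DEFINITION 1.2. An *additive functional* (AF) is a family of $\mathbb R^d$-valued variables $A_{s,t}\in L^2(\mathcal F_{s,t})$, $s\le t$, such that $A_{r,s}+A_{s,t}=A_{r,t}$ and $\theta_rA_{s,t}=A_{s+r,t+r}$. We write $A_t=A_{0,t}$ and $A_{-t}=-A_{-t,0}$ for $t\ge 0$. We say that $A$ has *finite energy* if
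$$\mathbf e(A):=\sup_{0<t\le1}t^{-1}\mathbf E|A_t|^2<\infty .$$
The reversed functional $\widehat A_{s,t}=\rho A_{-t,-s}$ is again an AF. We call $A$ *even* if $\widehat A=A$, and *odd* if $\widehat A=-A$.

A *partition* is a deterministic set $\pi=\{0=t_0<\dots<t_n\}$ with $t_n\le1$, and $|\pi|$ is its mesh. The letter $C$ denotes constants depending only on $d$. We abbreviate "right-continuous with left limits" to rcll.

THEOREM 1.3. *Let $A$ be an AF of a reflection positive system, with $\mathbf e=\mathbf e(A)<\infty$.*

(i) *$A$ has an rcll version, and $\mathbf E[\sup_{0\le t\le T}|A_t|^2]\le CT\mathbf e$ for $0<T\le1$.*

(ii) *There is an rcll adapted process $I_t=\int_0^tA_{s-}\otimes dA_s$ such that, along every sequence of partitions of $[0,1]$ with mesh tending to zero,*
$$I^\pi_t:=\sum_kA_{t_k}\otimes A_{t_k\wedge t,\,t_{k+1}\wedge t}\longrightarrow I_t$$
*uniformly on $[0,1]$, in probability. In the same sense, $\sum_k(A_{t_k\wedge t,\,t_{k+1}\wedge t})^{\otimes2}$ converges to a process $[A]_t$ with $\Delta[A]=(\Delta A)^{\otimes2}$.*

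(iii) *Put $\mathbb A_{s,t}=I_t-I_s-A_s\otimes A_{s,t}$. Let $\mathsf N^*_\lambda$ be the largest number of nonoverlapping intervals $[s,t]\subset[0,1]$ with $|A_{s,t}|\vee|\mathbb A_{s,t}|^{1/2}>\lambda$. Then*
$$\mathbf E\,\mathsf N^*_\lambda\le C\big(\lambda^{-1}\sqrt{\mathbf e}+\lambda^{-2}\mathbf e\big),\qquad\lambda>0.\tag{1.1}$$
*For every $p>2$, the $p$-variation of $A$ and the $p/2$-variation of $\mathbb A$ are a.s. finite. Their laws are tight over all systems and all AF's with bounded $\mathbf e$.*

The hypothesis on $A$ is the excluded endpoint of Kolmogorov's continuity criterion. Jumps are allowed, and no higher moment or ergodicity is assumed. Reflection positivity cannot be weakened to reversibility (Example 5.4).

Since $A$ is vector valued, (ii) integrates any AF of finite energy against any other. In the Markov case this includes Nakao's integral (Example 5.1). By (iii), $(A,\mathbb A)$ is an rcll rough path, so the theory of differential equations in [8] applies to it. In Section 4 we prove that the Lévy area of odd functionals is stable under weak convergence to a continuous limit, and we derive Itô's formula.

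All our statements hold under the stationary probability law. We do not treat killing, infinite reference measures, functionals that are only locally of finite energy, or individual starting points. For Markov processes these are covered in [5, 13].

The proof attaches to each adapted process a curve in the Osterwalder–Schrader Hilbert space. The Dirichlet integral of this curve is paired with the integrator, as in the $H_1$–$H_{-1}$ duality of Kipnis and Varadhan [10]. The main difficulty is that this Hilbert space is not a space of functions, so that there is no Leibniz rule. Lemma 2.5 is a substitute, but its constant involves the very oscillation counts that we wish to bound. In Section 3 we show that the resulting estimate improves itself.

**2. Additive functionals.** Call $A$ *pure* if each of its components is even or odd. Every AF is a linear image of the pure AF $\frac12(A+\widehat A,A-\widehat A)$, which has the same value of $\mathbf e$. It therefore suffices to prove Theorem 1.3 for pure AF's. In this section $A$ is real valued, $\widehat A=\sigma A$ with $\sigma=\pm1$, and $\mathbf e=\mathbf e(A)<\infty$. Thus $R_rA_{s,t}=\sigma A_{2r-t,2r-s}$.

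Let $\mathcal H$ be the Hilbert space obtained from complex $L^2(\mathcal F_+)$ and the semi-inner product
$$\langle[F],[F']\rangle=\mathbf E[\overline{\rho F}\,F'].$$
Here $[F]$ denotes the class of $F$. Clearly $\|[F]\|\le\|F\|_2$. The first lemma is the standard multiple reflection argument.

LEMMA 2.1. *For $Z\in L^\infty(\mathcal F_{0,t})$, the formula $T_t(Z)[F]=[Z\,\theta_tF]$ defines an operator on $\mathcal H$ of norm at most $\|Z\|_\infty$. Its adjoint is $T_t(R_{t/2}\overline Z)$, and $T_t(Z)T_s(Z')=T_{t+s}(Z\,\theta_tZ')$.*

PROOF. Assume $\|Z\|_\infty\le1$. Put $BF=Z\theta_tF$ and $B'F=(R_{t/2}\overline Z)\theta_tF$. Shifting by $-t$ gives $\langle[F],[BF']\rangle=\langle[B'F],[F']\rangle$. Hence $Q=B'B$ is symmetric for the semi-inner product. It is also a contraction of $L^2$. Repeated use of the Schwarz inequality gives
$$\|[QF]\|\le\|[F]\|^{1-2^{-n}}\|[Q^{2^n}F]\|^{2^{-n}}\le\|[F]\|^{1-2^{-n}}\|F\|_2^{2^{-n}}.$$
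Letting $n\to\infty$, we obtain $\|[BF]\|^2=\langle[F],[QF]\rangle\le\|[F]\|^2$. The product formula is immediate. □

In particular, $T_t:=T_t(1)$ is a semigroup of nonnegative self-adjoint contractions fixing $\mathbf 1:=[1]$. For $0<h\le1$, put $h_j=2^jh$, and let $J=J(h)$ be the index with $h_J\in\,]\frac12,1]$. Set
$$q_h(f)=h^{-1}\big(\|f\|^2-\|T_hf\|^2\big).$$
For $0\le x\le1$ we have $\sum_{j\ge0}2^{-j}(1-x^{2^j})^2\le\sum_j\min\{2^j(1-x)^2,2^{-j}\}\le4(1-x^2)$. The spectral theorem therefore gives
$$\sum_{j\ge0}h_j^{-1}\|(1-T_{h_j})f\|^2\le4q_h(f),\qquad q_h(T_hf)\le q_h(f).\tag{2.1}$$

For real $G\in L^2(\mathcal F_{\le t})$, put $[G]_t=[\rho\theta_{-t}G]\in\mathcal H$. For $G'$ of the same kind, $F\in L^2(\mathcal F_+)$ and $s\ge 0$, the definitions give
$$\mathbf E[G\,\theta_tF]=\langle[G]_t,[F]\rangle,\qquad\langle[G]_t,[G']_t\rangle=\mathbf E[G\,R_tG'],\qquad[G]_{t+s}=T_s[G]_t.$$

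Given a partition, write $\ell_k=t_{k+1}-t_k$ and $a_k=A_{t_k,t_{k+1}}$. For a real sequence $G_k\in L^2(\mathcal F_{\le t_k})$, put $g_k=[G_k]_{t_k}$ and
$$W(G)=\sum_{k<n}\ell_k\,q_{\ell_k}(g_k)=\sum_{k<n}\big(\|g_k\|^2-\|T_{\ell_k}g_k\|^2\big).$$
Let $G'_{k+1}\in L^2(\mathcal F_{\le t_{k+1}})$ be real, and suppose that for each $k$ either $G_{k+1}=G'_{k+1}$ a.s. or $G_{k+1}=0$ a.s. Then $\|g_{k+1}\|\le\|[G'_{k+1}]_{t_{k+1}}\|$. Shifting the index in the definition of $W$ yields the *energy inequality*
$$W(G)\le\|g_0\|^2+\sum_{k<n}\mathbf E\big[(G'_{k+1}-G_k)\,R_{t_{k+1}}(G'_{k+1}+G_k)\big].\tag{2.2}$$

LEMMA 2.2. *For every such sequence $G$,*
$$\sum_{k<n}|\mathbf E[G_ka_k]|\le C\sqrt{\mathbf e}\,\big(\max_k\|G_k\|_2^2+W(G)\big)^{1/2}.$$

PROOF. Let $\alpha_t=[A_t]\in\mathcal H$ and $m(t)=\mathbf E[A_t^2]/t$. Since $[A_t]_t=\sigma\alpha_t$, expanding the square of $A_{2t}=A_t+\theta_tA_t$ gives $m(2t)-m(t)=\sigma\|\alpha_t\|^2/t$. Hence
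$$\sum_{j<J}\|\alpha_{h_j}\|^2/h_j\le\mathbf e .$$
Also $\alpha_{2t}=(1+T_t)\alpha_t$, so that
$$\frac{\alpha_h}h=\frac{\alpha_{h_J}}{h_J}+\sum_{j<J}\frac{(1-T_{h_j})\alpha_{h_j}}{2h_j}.$$
By (2.1) and the Schwarz inequality, $|\langle g,\alpha_h\rangle|\le Ch\sqrt{\mathbf e}\,(\|g\|^2+q_h(g))^{1/2}$ for all $g\in\mathcal H$. Now use $\mathbf E[G_ka_k]=\langle g_k,\alpha_{\ell_k}\rangle$ and sum over $k$. □

PROPOSITION 2.3. *For every $n$, the variable $A^*=\max_{0\le k\le n}|A_{k/n}|$ satisfies $\|A^*\|_2\le C\sqrt{\mathbf e}$.*

PROOF. Take $t_k=k/n$ and $G_k=\max_{j\le k}A_{t_j}$. As in the pathwise proof of Doob's inequality [1], summation by parts gives
$$\sum_kG_ka_k=G_nA_1-\sum_kG_{k+1}(G_{k+1}-G_k)\le G_nA_1-\tfrac12G_n^2.\tag{2.3}$$
Both $R_{t_{k+1}}G_k$ and $R_{t_{k+1}}G_{k+1}$ are maxima of increments of $\sigma A$ between points of $n^{-1}\mathbb Z\cap[0,2]$. They are therefore at most $2(A^*+\theta_1A^*)$. Since $G$ increases, (2.2) with $G'=G$ gives
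$$W(G)\le4\mathbf E[G_n(A^*+\theta_1A^*)]\le8\|A^*\|_2^2 .$$
By (2.3) and Lemma 2.2, $\mathbf E[G_n^2]\le C\sqrt{\mathbf e}\,\|A^*\|_2$. Adding the same bound for $-A$ gives $\|A^*\|_2^2\le C\sqrt{\mathbf e}\,\|A^*\|_2$. □

For a real or vector AF, let $\mathsf N_\lambda(\pi)$ be the largest number of nonoverlapping intervals $[s,t]$ with $s,t\in\pi$ and $|A_{s,t}|>\lambda$. Let $\pi^h=\{0,h,2h,\dots,h_J\}$. Define $\Lambda_h=\Lambda_h(A)$ to be the least number $\Lambda\ge\mathbf e(A)$ such that
$$\mathbf E\,\mathsf N_\lambda(\pi^h)\le1+\Lambda\lambda^{-2}\qquad\text{for all }\lambda>0 .$$
It is finite because $\pi^h$ is finite. Moreover $\Lambda_h(\xi A)=\xi^2\Lambda_h(A)$, and passing to a component does not increase $\Lambda_h$. We shall see in Section 3 that $\Lambda_h\le C\mathbf e$.

Returning to real $A$, put $D_t=T_t(e^{\mathrm iA_t}-1)$. By Lemma 2.1, $T_t+D_t$ is a contraction semigroup. Consequently
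$$D_{2t}-2D_t=D_t^2+(T_t-1)D_t+D_t(T_t-1).\tag{2.4}$$

LEMMA 2.4. *Let $F$ be real and $\mathcal F_+$-measurable with $|F|\le1$, and let $f=[F]$. Then*
$$\sum_{j<J}h_j^{-1}\big(\|D_{h_j}f\|^2+\|D_{h_j}^*f\|^2\big)\le C\big(1+\Lambda_h+q_h(f)\big).$$

PROOF. Consider the intervals of length at least $2h$ obtained from $[0,h_J]$ by repeated bisection. Call such an interval *branching* if the increments of $A$ over both of its halves exceed $\lambda$ in absolute value. The oscillation count $\mathsf N_\lambda$ is superadditive in the time interval. By induction, an interval with count $\mathsf N$ contains at most $(\mathsf N-1)^+$ branching intervals. There are at least $1/(4h_j)$ intervals of length $2h_j$, so stationarity gives
$$\sum_{j<J}h_j^{-1}\mathbf P\big(|A_{-h_j,0}|>\lambda,\ |A_{0,h_j}|>\lambda\big)\le4(1+\Lambda_h\lambda^{-2}).\tag{2.5}$$

Write $D_t=K_t+\mathrm iS_t$, where $K_t=T_t(\cos A_t-1)$ and $S_t=T_t(\sin A_t)$. Then $K_t^*=K_t$ and $S_t^*=\sigma S_t$. Splitting according to the size of $|A_t|$, we can write $\cos A_t-1=\sum_{m\ge0}Z_m$ with $|Z_m|\le2\cdot4^{-m}\mathbf 1_{\{|A_t|>2^{-m}\}}$. From the definition of the norm,
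$$\|[Z_m\theta_tF]\|^2\le4\cdot16^{-m}\,\mathbf P\big(|A_{-t,0}|>2^{-m},\ |A_{0,t}|>2^{-m}\big).$$
Minkowski's inequality and (2.5) now yield
$$\Big(\sum_{j<J}h_j^{-1}\|K_{h_j}f\|^2\Big)^{1/2}\le4\sum_{m\ge0}4^{-m}(1+4^m\Lambda_h)^{1/2}\le C(1+\Lambda_h)^{1/2}.\tag{2.6}$$

Next put $\gamma(t)=\langle f,K_tf\rangle/t$. For $t\le1$ we have $|\gamma(t)|\le\mathbf E[1-\cos A_t]/t\le\mathbf e/2$. Apply (2.4) to $f$, pair with $f$ and take real parts. This gives
$$\sigma\frac{\|S_tf\|^2}t=2\gamma(t)-2\gamma(2t)+\frac{\|K_tf\|^2+2\langle(T_t-1)f,K_tf\rangle}t .$$
Sum over $t=h_j$, $j<J$. The terms in $\gamma$ telescope, and the others are bounded by means of (2.1) and (2.6). □

LEMMA 2.5. *Let $U$ and $F$ be real and bounded by $1$, with $U$ measurable for $\mathcal F_{\le0}$ and $F$ for $\mathcal F_+$. Put $u=[U]_0$ and $f=[F]$. For $0<h\le1$,*
$$|\mathbf E[U\,A_h\,\theta_hF]|\le Ch\,\Lambda_h^{1/2}\big(1+q_h(u)+q_h(f)\big)^{1/2}.$$

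PROOF. Put $Q=1+q_h(u)+q_h(f)$ and
$$y(t)=t^{-1}\langle u,D_tf\rangle=t^{-1}\mathbf E[U(e^{\mathrm iA_t}-1)\theta_tF].$$
By (2.4),
$$|y(2t)-y(t)|\le\frac{\big(\|D_t^*u\|+\|(1-T_t)u\|\big)\|D_tf\|+\|D_t^*u\|\,\|(1-T_t)f\|}{2t}.\tag{2.7}$$
Lemma 2.4 applies both to $f$ and to $u=[\rho U]$. Since $|y(h_J)|\le4$, summing (2.7) over $t=h_j$ and using (2.1) gives $|y(h)|\le C(Q+\Lambda_h)$. As $|e^{\mathrm ix}-1-\mathrm ix|\le x^2/2$, it follows that
$$|\mathbf E[UA_h\theta_hF]|\le Ch(Q+\Lambda_h).$$
Apply this to $\xi A$ with $\xi=(Q/\Lambda_h)^{1/2}$. The case $\Lambda_h=0$ is trivial. □

**3. Stochastic integral for reflection positive processes.** In this section $A$ is pure and $\mathbb R^d$-valued. Fix a partition $\pi$ and a subset $\pi_0\subset\pi$. We follow $A$ and its iterated sums by two adapted sequences $b_k\in\mathbb R^d$ and $c_k\in\mathbb R^d\otimes\mathbb R^d$, which are reset to zero whenever they leave the Euclidean unit ball. Starting from $b_0=0$ and $c_0=0$, put
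$$\tilde b_{k+1}=b_k+a_k,\qquad b'_{k+1}=\tilde b_{k+1}\mathbf 1_{\{|\tilde b_{k+1}|\le1\}},\qquad b_{k+1}=b'_{k+1}\mathbf 1_{\{t_{k+1}\notin\pi_0\}},$$
$$\tilde c_{k+1}=c_k+b_k\otimes a_k,\qquad c_{k+1}=\tilde c_{k+1}\mathbf 1_{\{|\tilde c_{k+1}|\le1\}}.$$
We say that $b$ *overflows* at $t_k$ if $|\tilde b_k|>1$, and likewise for $c$. Let $\nu_b$ and $\nu_c$ be the numbers of overflows, and let $\nu=\nu_b+\nu_c$.

Give weight $1$ to the entries of $b$ and weight $2$ to those of $c$. Let $\mathcal P$ be the finite set of monomials of weight at most $3$, including the constant $1$. For $P\in\mathcal P$, put $G^P_k=P(b_k,c_k)$, so that $|G_k^P|\le1$. Put $W^*=\max_{P\in\mathcal P}W(G^P)$.

LEMMA 3.1. *With $\Lambda=\max_k\Lambda_{\ell_k}(A)$,*
$$W^*\le C(1+\Lambda),\qquad\mathbf E\nu\le C\big(\sqrt{\mathbf e}+\sqrt{\mathbf e\Lambda}\big).$$

PROOF. Both quantities are finite, because $\pi$ is finite. Fix $P$, and write $G=G^P$ and $G'_{k+1}=P(b'_{k+1},c_{k+1})$. If $t_{k+1}\in\pi_0$ and $P$ contains an entry of $b$, then $G_{k+1}=0$. Otherwise $G_{k+1}=G'_{k+1}$. Thus (2.2) applies, and the resets at $\pi_0$ cost no energy.

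Let $\chi_k$ be the indicator that $b$ or $c$ overflows at $t_{k+1}$. Put
$$P_i=\frac{\partial P}{\partial b^i}+\sum_jb^j\frac{\partial P}{\partial c^{ji}},$$
which is a sum of at most $C$ elements of $\mathcal P$. Then
$$G'_{k+1}-G_k=\sum_iP_i(b_k,c_k)a_k^i+V_k,\qquad|V_k|+|G'_{k+1}-G_k|^2\le C(|a_k|^2+\chi_k).$$
This follows from Taylor's formula if $\chi_k=0$, and from boundedness if $\chi_k=1$.

Write $G'_{k+1}+G_k=2G_k+(G'_{k+1}-G_k)$. The $k$th summand of (2.2) is then at most
$$2\sum_i\mathbf E\big[P_i(b_k,c_k)\,a_k^i\,R_{t_{k+1}}G_k\big]+C\,\mathbf E[|a_k|^2+\chi_k].$$
Here $R_{t_{k+1}}G_k=\theta_{t_{k+1}}F$, where $F=\rho\theta_{-t_{k+1}}G_k$ satisfies $|F|\le1$ and $[F]=T_{\ell_k}g_k$. Shift by $-t_k$ and apply Lemma 2.5 with $h=\ell_k$. Summing over $k$, using the second inequality in (2.1), and maximizing over $P$, we obtain
$$W^*\le1+C\Lambda^{1/2}(1+W^*)^{1/2}+C(\mathbf e+\mathbf E\nu).$$
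Hence
$$W^*\le C(1+\Lambda+\mathbf E\nu).\tag{3.1}$$

On the other hand,
$$|b_{k+1}|^2+\mathbf 1_{\{|\tilde b_{k+1}|>1\}}\le|b_k|^2+2b_k\cdot a_k+|a_k|^2,$$
$$|c_{k+1}|^2+\mathbf 1_{\{|\tilde c_{k+1}|>1\}}\le|c_k|^2+2c_k\cdot(b_k\otimes a_k)+|a_k|^2 .$$
The monomials $b^i$ and $c^{ji}b^j$ belong to $\mathcal P$. Sum these inequalities, take expectations, and apply Lemma 2.2 and (3.1):
$$\mathbf E\nu\le2\mathbf e+C\sqrt{\mathbf e}\,(1+\Lambda+\mathbf E\nu)^{1/2}.$$
Since $\mathbf e\le\Lambda$, this gives the bound on $\mathbf E\nu$. The bound on $W^*$ then follows from (3.1). □

PROPOSITION 3.2. *We have $\Lambda_h(A)\le C\mathbf e$ for all $0<h\le1$. Consequently, for all $\pi_0\subset\pi$,*
$$W^*\le C(1+\mathbf e),\qquad\mathbf E\nu\le C(\sqrt{\mathbf e}+\mathbf e).\tag{3.2}$$

PROOF. Take $\pi=\pi^h$ and $\pi_0=\varnothing$. If $b$ does not overflow in $]t_j,t_k]$, then $|A_{t_j,t_k}|=|b_k-b_j|\le2$. Hence $\mathsf N_2(\pi^h)\le\nu$. Applying Lemma 3.1 to $2A/\lambda$ gives
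$$\mathbf E\,\mathsf N_\lambda(\pi^h)\le C\big(\lambda^{-1}\sqrt{\mathbf e}+\lambda^{-2}\sqrt{\mathbf e\Lambda_h}\big)\le1+C\lambda^{-2}\sqrt{\mathbf e\Lambda_h}.$$
By minimality, $\Lambda_h\le C\sqrt{\mathbf e\Lambda_h}$. Since $\Lambda_h$ is finite, $\Lambda_h\le C\mathbf e$. □

These bounds will make the Riemann sums tight. To make them converge, we need to know that short time scales contribute little.

LEMMA 3.3. *Let $B$ be a real pure AF of finite energy, and let $\varepsilon>0$. There is $C_{B,\varepsilon}<\infty$ such that, for $0<h\le1$ and $U,u$ as in Lemma 2.5,*
$$|\mathbf E[U(e^{\mathrm iB_h}-1)]|\le h\big(\varepsilon(1+q_h(u))^{1/2}+C_{B,\varepsilon}\|U\|_2\big).$$

PROOF. Define $D_t$ from $B$, and put $w(t)=\|D_t\mathbf 1\|$. The function $w$ is continuous. It is subadditive, because $T_t+D_t$ is a contraction semigroup and $T_t\mathbf 1=\mathbf 1$.

By Lemma 2.4 and Proposition 3.2, the sum $\sum_{m\ge1}w(2^{-m}s)^2/(2^{-m}s)$ is bounded for $s\in\,]\frac12,1]$. Integrating against $ds/s$ shows that $\int_0^{1/2}w(t)^2t^{-2}\,dt<\infty$. Subadditivity gives
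$$\frac{w(t)^2}t\le12\int_{t/3}^{2t/3}\frac{w(s)^2}{s^2}\,ds .$$
Therefore, uniformly in $h$,
$$\sum_{j:\,h_j\le\delta}\frac{w(h_j)^2}{h_j}\le\eta(\delta)^2:=12\int_0^\delta\frac{w(s)^2}{s^2}\,ds,$$
and $\eta(\delta)\to0$ as $\delta\downarrow0$.

Fix $\delta\le\frac12$, and let $m\ge0$ be the least index with $h_m>\delta$. Take $F=1$ in (2.7), so that its last term vanishes, and sum over $t=h_j$, $j<m$. By (2.1) and Lemma 2.4,
$$|y(h)|\le2\delta^{-1}\|U\|_2+C\eta(\delta)\big(1+\mathbf e(B)+q_h(u)\big)^{1/2}.$$
It remains to choose $\delta$ small. □

PROOF OF THEOREM 1.3. For $s\le t$ in $\pi$, let $\mathbb A^\pi_{s,t}=\sum_{s\le t_k<t}A_{s,t_k}\otimes a_k$. Define $\mathsf N^*_\lambda(\pi)$ from $(A,\mathbb A^\pi)$, using intervals with endpoints in $\pi$. Take $\pi_0=\varnothing$. If there is no overflow in $]t_j,t_k]$, then $|A_{t_j,t_k}|\le2$ and
$$|\mathbb A^\pi_{t_j,t_k}|=|c_k-c_j-b_j\otimes A_{t_j,t_k}|\le4 .$$
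Thus $\mathsf N_2^*(\pi)\le\nu$. Applying (3.2) to $2A/\lambda$ gives
$$\mathbf E\,\mathsf N^*_\lambda(\pi)\le C\big(\lambda^{-1}\sqrt{\mathbf e}+\lambda^{-2}\mathbf e\big).\tag{3.3}$$

(i) By (3.3) and monotone convergence, the restriction of $A$ to the dyadic rationals of any bounded interval a.s. has finitely many oscillations of each size. It therefore has finite one-sided limits everywhere. Since $A$ is continuous in $L^2$, its right limits form an rcll version. Proposition 2.3 gives the maximal inequality for $T=1$. For $T<1$, apply it to the system with shifts $\theta_{Tt}$ and to the AF $A_{Ts,Tt}$.

(ii) Two partitions have a common refinement. It thus suffices to consider a sequence of pairs $\pi_0\subset\pi$ of partitions of $[0,1]$ with $|\pi_0|\to0$, and to show that
$$\sup_{0\le t\le1}|I^\pi_t-I_t^{\pi_0}|\to0\qquad\text{in probability}.\tag{3.4}$$
All limits below are taken along this sequence.

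Each $b_k$ is an increment of $A$ within a fixed interval of $\pi_0$. By (i), $\max_k\|b_k\|_2\to0$. If $P\in\mathcal P$ contains an entry of $b$, then $|G^P_k|\le|b_k|$. For such $P$, Lemma 3.3 and (3.2) give
$$\sum_k\mathbf E\big[G^P_k(e^{\mathrm i\xi a_k^i}-1)\big]\to0\qquad\text{for all }\xi\in\mathbb R\text{ and }i\le d.\tag{3.5}$$

Take $P=(b^j)^2$ in (3.5), and integrate the real part over $\xi\in[0,1]$. Dominated convergence applies, since this real part is at most $\mathbf e/2$ in absolute value. As $x^2\wedge1\le C\int_0^1(1-\cos\xi x)\,d\xi$, we find that $\sum_k\mathbf E[|b_k|^2(|a_k|^2\wedge1)]\to0$. By the Schwarz inequality,
$$\sum_k\mathbf E\big[|b_k|\,|a_k|\,(|a_k|\wedge1)\big]\to0.\tag{3.6}$$

Next take $P=c^{ji}b^j$ and $\xi=1$ in (3.5), and use the imaginary part. Since $|x-\sin x|\le2|x|(|x|\wedge1)$, (3.6) lets us replace $\sin a^i_k$ by $a^i_k$. Hence
$$\sum_k\mathbf E[c_k\cdot(b_k\otimes a_k)]\to0.\tag{3.7}$$

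For $|c|\le1$ and any $x$, we have $|c+x|^2\wedge1\le|c|^2+2c\cdot x+3|x|(|x|\wedge1)$. With $c=c_k$ and $x=b_k\otimes a_k$, the left side equals $|c_{k+1}|^2+\mathbf 1_{\{|\tilde c_{k+1}|>1\}}$. Summing over $k$ and using (3.6) and (3.7), we get $\mathbf E\nu_c\to0$. In particular,
$$\mathbf P\Big(\max_k\Big|\sum_{j<k}b_j\otimes a_j\Big|>1\Big)\to0.\tag{3.8}$$

It remains to account for the overflows of $b$. Let $s_j$ be the last point of $\pi_0$ in $[0,t_j]$. For $t\in[t_k,t_{k+1}]$,
$$I_t^\pi-I_t^{\pi_0}=\sum_{j<k}A_{s_j,t_j}\otimes a_j+A_{s_k,t_k}\otimes A_{t_k,t}.$$
Here $A_{s_j,t_j}$ equals $b_j$ plus the increments discarded at the overflows of $b$ in $]s_j,t_j]$. An increment $A_{\tau',\tau}$ discarded at time $\tau$ contributes to the sum a single product $A_{\tau',\tau}\otimes A_{\tau,\tau''}$, where $\tau'\le\tau\le\tau''$ lie in one interval of $\pi_0$. Consequently
$$\sup_t|I_t^\pi-I_t^{\pi_0}|\le\max_k\Big|\sum_{j<k}b_j\otimes a_j\Big|+(\nu_b+1)\,\omega(|\pi_0|),$$
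where
$$\omega(\delta)=\sup\big\{|A_{r,s}|\,|A_{s,t}|:\ 0\le r\le s\le t\le1,\ t-r\le\delta\big\}.$$
For every rcll path, $\omega(\delta)\to0$ as $\delta\downarrow0$. Moreover $\nu_b$ is bounded in $L^1$, by (3.2). So (3.8) shows that the supremum in (3.4) exceeds $2$ with probability tending to zero. Replacing $A$ by $\xi A$ replaces $2$ by $2\xi^{-2}$. This proves (3.4).

The sums of squares in (ii) equal $A_t^{\otimes2}-I^\pi_t-(I_t^\pi)^{\mathsf T}$, so they converge as well. Uniform convergence gives $\Delta I_t=A_{t-}\otimes\Delta A_t$, and hence $\Delta[A]=(\Delta A)^{\otimes2}$.

(iii) Choose dyadic partitions along which $I^\pi\to I$ uniformly, a.s. By right-continuity, $\mathsf N^*_\lambda\le\liminf\mathsf N^*_\lambda(\pi)$. Thus (1.1) follows from (3.3) and Fatou's lemma.

By (1.1), the event $\{\mathsf N^*_{2^M}=0\}$ has probability close to $1$ for large $M$. On this event, every sum $\sum(|A_{s,t}|\vee|\mathbb A_{s,t}|^{1/2})^p$ over nonoverlapping intervals is at most $\sum_{m<M}2^{(m+1)p}\mathsf N^*_{2^m}$. For $p>2$, the expectation of this series is bounded in terms of $M$, $p$, $d$ and $\mathbf e$. □

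**4. Further study of the stochastic integral.** The *Lévy area* of $A$ is $L_{s,t}=\frac12(\mathbb A_{s,t}-\mathbb A_{s,t}^{\mathsf T})$. It is the limit in probability of the areas of inscribed polygons, and so it is $\mathcal F_{s,t}$-measurable. If $A$ is odd, reflection reverses the orientation of these polygons, and hence $R_{(s+t)/2}L_{s,t}=-L_{s,t}$.

Weak convergence of paths does not in general imply convergence of their areas. In [6] the correction is computed for diffusive rescalings of an ergodic Markov process, and it is shown to vanish in the reversible case. We show that for odd functionals there is no correction along any sequence of reflection positive systems.

LEMMA 4.1. *If $Z\in L^2(\mathcal F_{0,h})$ is real and $R_{h/2}Z=-Z$, then $\mathbf E(\sum_{k<n}\theta_{kh}Z)^2\le n\mathbf E[Z^2]$.*

PROOF. We have $[Z]_h=-[Z]$. For $k\ge1$ it follows that $\mathbf E[Z\,\theta_{kh}Z]=-\langle[Z],T_{(k-1)h}[Z]\rangle\le0$. □

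LEMMA 4.2. *Let $A=(A^1,A^2)$ be odd with finite energy, and let $\varepsilon\ge2\lambda^2>0$. Let $\Gamma$ be the event that, for some dyadic $0\le s<t\le1$, the oscillation of $A$ on $[s,t]$ is at most $\lambda$ while $|L^{12}_{s,t}|>\varepsilon$. Then $\mathbf P(\Gamma)\le C\lambda^2\mathbf e(A)/\varepsilon^2$.*

PROOF. Adjoin an independent variable $V$, uniform on $\mathbb R/4\lambda\mathbb Z$. Put $\theta_tV=V_t:=V+A^1_t$ and $\rho V=V$, and add $V$ to $\mathcal F_+$. The relation $\rho\theta_t=\theta_{-t}\rho$ persists because $A^1$ is odd. Conditioning on $V$ shows that the enlarged system is reflection positive.

Let $f(x)=\operatorname{dist}(x,4\lambda\mathbb Z)-\lambda$. Then $|f|\le\lambda$, and $f(V_t)-f(V_s)$ is an AF of finite energy. By Theorem 1.3(ii), the sums
$$\sum_k\tfrac12\big(f(V_{t_k})+f(V_{t_{k+1}})\big)A^2_{t_k,t_{k+1}}$$
over subdivisions of $[s,t]$ converge in probability to a limit $H_{s,t}$. Lemma 4.1 applies to the sums over uniform subdivisions. By Fatou's lemma, $H$ is an AF with $\mathbf e(H)\le\lambda^2\mathbf e(A)$. Theorem 1.3(i) gives $\mathbf E[\sup_{0\le t\le1}H_t^2]\le C\lambda^2\mathbf e(A)$.

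On $\Gamma$, choose the first admissible pair $(s,t)$ in a fixed enumeration. With conditional probability at least $\frac12$ given $A$, the path $(V_r)_{s\le r\le t}$ stays in an interval on which $f$ is affine with slope $\pm1$. In that case, passing to the limit in the sums gives
$$H_{s,t}=\tfrac12\big(f(V_s)+f(V_t)\big)A^2_{s,t}\pm L^{12}_{s,t}.$$
Then $|H_{s,t}|\ge\varepsilon-\lambda^2\ge\varepsilon/2$. Hence $\mathbf P(\Gamma)\le2\mathbf P(\sup_{0\le t\le1}|H_t|\ge\varepsilon/4)$, and Chebyshev's inequality finishes the proof. □

THEOREM 4.3 (Stability of the area). *Let $A^n$ be odd $\mathbb R^d$-valued AF's of arbitrary reflection positive systems, with $\kappa=\sup_n\mathbf e(A^n)<\infty$. Suppose that $A^n$ converges in law, locally uniformly on $\mathbb R$, to a continuous process $A$. Then $A$ is an odd AF of a reflection positive system, with $\mathbf e(A)\le\kappa$. Moreover $(A^n,L^n_{0,\cdot})$ converges in law to $(A,L_{0,\cdot})$, uniformly on $[0,1]$.*

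PROOF. On the path space of $A$, set $\theta_sA_t=A_{s+t}-A_s$, $\rho A_t=A_{-t}$ and $\mathcal F_+=\sigma(A_t:t\ge0)$. Invariance and reflection positivity pass to the limit on bounded continuous cylinder functions, and then extend by density. Fatou's lemma gives $\mathbf e(A)\le\kappa$.

We estimate each entry of $L^n$ separately, and drop its indices. The sequence $A^n$ is asymptotically equicontinuous in probability. Lemma 4.2 with small $\lambda$, together with right-continuity, therefore gives
$$\lim_{h\downarrow0}\limsup_n\mathbf P\Big(\sup_{0\le s\le t\le 1,\ t-s\le h}|L^n_{s,t}|>\varepsilon\Big)=0,\qquad\varepsilon>0.\tag{4.1}$$
Since $|L^n_{0,t}-L^n_{0,s}|\le|L^n_{s,t}|+|A^n_s||A^n_{s,t}|$, the sequence $L^n_{0,\cdot}$ is tight and its limit points are continuous.

Fix a dyadic $t\le1$, and let $h=2^{-m}$ be small. Let $\Pi_h(A^n)$ be the area of the polygon through the points $A^n_{kh}$, $0\le k\le t/h$. Then
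$$L^n_{0,t}-\Pi_h(A^n)=\sum_{k<t/h}\theta_{kh}L^n_{0,h}.$$
Truncate each summand at $\pm\varepsilon$, where $\varepsilon\le1$. This changes nothing outside the event in (4.1). By Lemma 4.1 and (1.1), the truncated sum has second moment at most
$$\int_0^\varepsilon2r\,h^{-1}\mathbf P(|L^n_{0,h}|>r)\,dr\le\int_0^\varepsilon2r\,\mathbf E\,\mathsf N^*_{\sqrt r}\,dr\le C(1+\kappa)\varepsilon,$$
where $\mathsf N^*$ refers to $A^n$. Since $\varepsilon$ is arbitrary, $L^n_{0,t}-\Pi_h(A^n)\to0$ in probability as $n\to\infty$ and then $h\downarrow0$.

Now $\Pi_h$ is a continuous function of finitely many values of the path, and $\Pi_h(A)\to L_{0,t}$ by Theorem 1.3. This identifies the joint finite-dimensional distributions of the limit. □

REMARK 4.4. (i) By Theorem 1.3(iii), the rough path $p$-variation norms of $(A^n,L^n)$ are tight for every $p>2$.

(ii) Oddness is needed, even for Markov processes. Let $X$ be Brownian motion on the circle, $u_n(x)=n^{-1}\sin nx$, and $A^n_t=(u_n(X_t)-u_n(X_0),N_t^{u_n})$. The energies are bounded. The limit is a Brownian motion on the second axis, which has zero area. The area of $A^n$, however, is $-\frac12\int_0^t\sin^2(nX_s)\,ds+o(1)$, and this tends to $-t/4$.

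THEOREM 4.5 (Itô formula). *Let $A$ be an $\mathbb R^d$-valued AF of finite energy, let $Y_0$ be any random vector, and put $Y_t=Y_0+A_t$. Let $\Phi\in C^2(\mathbb R^d)$ and $0<t\le1$. As the mesh of a partition of $[0,t]$ tends to zero, $\sum_k\nabla\Phi(Y_{t_k})\cdot a_k$ converges in probability to a limit $\int_0^t\nabla\Phi(Y_{s-})\cdot dY_s$. Almost surely,*
$$\begin{aligned}\Phi(Y_t)-\Phi(Y_0)={}&\int_0^t\nabla\Phi(Y_{s-})\cdot dY_s+\frac12\sum_{i,j}\int_0^t\partial_i\partial_j\Phi(Y_{s-})\,d[A^i,A^j]^c_s\\&+\sum_{0<s\le t}\big(\Phi(Y_s)-\Phi(Y_{s-})-\nabla\Phi(Y_{s-})\cdot\Delta Y_s\big),\end{aligned}$$
*where $[A^i,A^j]^c$ is the continuous part of the corresponding entry of $[A]$.*

*Suppose in addition that $Y_0$ is $\mathcal F_{0,0}$-measurable and $Y_s=\theta_sY_0$ for all $s$. Then the Riemann sums for $\int_0^tg(Y_{s-})\,dB_s$ converge in probability, for every locally Lipschitz $g$ and every AF $B$ of finite energy.*

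PROOF. We use Föllmer's pathwise theorem [7]. It states that the Riemann sums converge and the displayed formula holds for any rcll path with the following property: the measures $\sum_ka_k^ia_k^j\delta_{t_k}$ converge weakly to measures $d[A^i,A^j]$ whose atoms are $\Delta A^i\Delta A^j$.

By Theorem 1.3(ii), every sequence of partitions with vanishing mesh has a subsequence along which the sums of squares converge uniformly, a.s. Fix $z\in\mathbb R^d$. Along this subsequence, the distribution function of $\sum_k(z\cdot a_k)^2\delta_{t_k}$ converges to $z^{\mathsf T}[A]_sz$ at every continuity point $s$ of $A$, and the total mass converges too. Since $\Delta[A]=(\Delta A)^{\otimes2}$, polarization shows that Föllmer's hypothesis holds. The formula shows that the limit of the Riemann sums does not depend on the subsequence. So the whole sequence converges in probability.

For the last assertion we may assume that $g$ is Lipschitz, because $Y$ is a.s. bounded on $[0,1]$. Then $g(Y_t)-g(Y_s)$ is an AF of finite energy. Apply Theorem 1.3(ii) to the pair formed by this AF and $B$. □

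**5. Examples.**

EXAMPLE 5.1 (Symmetric Markov processes). Let $X$ be a conservative right Markov process, symmetric with respect to a probability measure $m$ and run in stationarity. Then $\mathbf E[F\rho F]=\int(\mathbf E_xF)^2\,m(dx)\ge0$. For $f$ in the Dirichlet space, $f(X_t)-f(X_s)$ is an odd AF of finite energy. Every martingale AF $M$ of finite energy also satisfies Definition 1.2, and so does Nakao's functional $\Gamma(M)$. Theorem 1.3 therefore constructs $\int f(X_{s-})\,d\Gamma(M)_s$. By [5], Theorems 3.6 and 4.4, it agrees with the integral defined there.

EXAMPLE 5.2 (Euclidean fields). Let $\phi$ be a centered random distribution on $\mathbb R\times\mathbb R^n$ that is stationary, reflection invariant and reflection positive in the first coordinate. Suppose that its covariance is $\int(m^2-\Delta)^{-1}\mu(dm)$, where the Källén–Lehmann measure $\mu$ has finite mass $|\mu|$. For $f\in C_c^\infty(\mathbb R^n)$, the sharp-time increments $\phi(t,f)-\phi(s,f)$ exist as $L^2$-limits and form an odd AF. The operator $\omega^2-\partial_t^2$ has Green function $e^{-\omega|t|}/(2\omega)$, and $(1-e^{-\omega t})/\omega\le t$. Hence this AF has $\mathbf e\le|\mu|\,\|f\|_2^2$. Theorems 1.3 and 4.5 thus apply to the sharp-time fields, with no assumption on higher correlation functions.

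EXAMPLE 5.3 (No hidden symmetric Markov process). On $\mathbb Z/5\mathbb Z$, let $Q(i,i)=5/11$ and $Q(i,i\pm1)=3/11$, with all other entries zero. The eigenvalues $(5+6\cos(2\pi k/5))/11$ are positive. Take a stationary chain on $\{0,1\}$ with unit jump rates. Label its successive stays at $1$ by an independent stationary Markov chain with transition matrix $Q$. Let $X_t$ be the current label during such a stay, and let $X_t=*$ otherwise. Then $X$ is stationary and reversible, and the increments of every function of $X$ have finite energy.

Given $X_0=i\ne*$, the future and the reflected past are independent and identically distributed. Given $X_0=*$, the last label $i$ and the next label $j$, the reflected past and the future are independent, with laws $\mu_i$ and $\mu_j$ taken from one family. Hence
$$\mathbf E[F\rho F;\,X_0=*]=\tfrac1{10}\sum_{i,j}Q(i,j)\mu_i(F)\mu_j(F)\ge0,$$
and $X$ is reflection positive.

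Suppose that $X$ were a function of a stationary reversible Markov process $\widetilde X$. Put $p_i=\mathbf P(X_0=*,\ \text{the next label is }i\mid\widetilde X_0)$. Then $\mathbf E[p_ip_j]=Q(i,j)/10$. Thus $p$ is a.s. supported on two adjacent labels, and so $\sum_ip_i^2\ge2\sum_ip_ip_{i+1}$. Taking expectations gives $5\ge6$, a contradiction. This is the classical obstruction to complete positivity on the $5$-cycle; see [4].

EXAMPLE 5.4 (Reversibility is not enough). Let $n_j=4^{j^2}$ and
$$Y_t=\sum_{j\ge1}n_j^{-1/2}(\xi_j\cos n_jt+\eta_j\sin n_jt),$$
with independent standard normal coefficients. This process is stationary and reversible, and
$$v(h):=h^{-1}\mathbf E(Y_h-Y_0)^2=\sum_j\frac{2(1-\cos n_jh)}{n_jh}$$
is bounded. However, $v(1/n_j)\ge2(1-\cos1)$, whereas $v((n_jn_{j+1})^{-1/2})\to0$. The sum of squared increments over the dyadic partition of mesh $h$ has mean $v(h)$, and it is bounded in $L^2$ because $Y$ is Gaussian. These sums therefore do not converge in probability.
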